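\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sF}{\mathscr F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bB}{\mathbf B}
\newcommand{\bx}{\mathbf x}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Rate of homogenization of kinetic Brownian motion]{The rate of homogenization of kinetic Brownian motion on diffeomorphism groups}
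\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinetic Brownian motion on the configuration space of a fluid is known to converge locally in law as its noise intensity $\sigma$ grows. We couple it with its limit at uniform distance $\sigma^{-2+o(1)}$, and show that no coupling has a better exponent. The initial velocity is arbitrary, and the noise may have any trace-class covariance of infinite rank. Without the volume constraint, the convergence is global in time.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

Let a particle travel in $\R^d$ at unit speed while its direction diffuses on the sphere,
\[
dx^\sigma_t=v^\sigma_t\,dt,\qquad dv^\sigma_t=\sigma\,P_{v^\sigma_t}({\circ dW_t}).
\]
Here $W$ is a Brownian motion and $P_v$ projects orthogonally onto $v^\perp$. Rolling this path onto a Riemannian manifold by Cartan development produces kinetic Brownian motion, which is a geodesic when $\sigma=0$. X.-M. Li \cite{Li1} showed that the process observed at time $\sigma^2t$ approaches a Brownian motion as $\sigma\to\infty$. Angst, Bailleul and Tardif \cite{ABT} extended her theorem using rough paths, and Perruchaud \cite{Per} allowed anisotropic noise. The spectral side of this limit is treated in \cite{KWW,RT}.

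Angst, Bailleul and Perruchaud \cite{ABP} carried the construction to two infinite dimensional manifolds attached to a closed Riemannian manifold $M$. These are the space $\sM$ of $H^s$ maps from $M$ to itself and the group $\sM_0$ of volume preserving $H^s$ diffeomorphisms, whose geodesics solve Euler's equation. The noise now has a trace-class covariance $C$, with eigenvalues $\alpha_1^2\geq\alpha_2^2\geq\cdots$. Their main results, Theorems 4.3 and 4.4, state that the time-rescaled process $\varphi^\sigma$ converges in law to the development $\varphi$ of a Brownian motion, once both are stopped on leaving a ball. The proofs assume the trace condition $3\alpha_1^2<\tr C$ and a velocity started from equilibrium. They proceed by compactness and give no rate.

The rates we know of are finite dimensional. For a class of random equations on manifolds that covers the perturbed geodesics of \cite{Li1}, Li \cite{Li2} estimates the law at a fixed time. In our scaling her error is $\sigma^{-2}\sqrt{\log\sigma}$ against $C^4$ test functions and $\sigma^{-1/2+\delta}$ in Wasserstein distance. For whole trajectories of fast-slow systems, Friz and Kifer \cite{FK} obtain an almost sure approximation with a positive, unspecified exponent. The order $\sigma^{-2}$ corresponds to the Koml\'os--Major--Tusn\'ady theorem \cite{KMT} and its extensions \cite{Zai,BLW}. Those results concern partial sums, and do not control the iterated integrals on which a development depends.

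\smallskip

The present work determines the exponent for whole trajectories. Let $C$ be any trace-class covariance of infinite rank, and let the initial velocity have any law. We construct a coupling for which, given $\delta>0$,
\begin{equation}\label{EqIntro}
c_0\,\frac{\log\sigma}{\sigma^2}\;\leq\;\sup_{t\leq T}\big|\varphi^\sigma_t-\varphi_t\big|_{H^s}\;\leq\;\frac1{\sigma^{2-\delta}}
\end{equation}
for large $\sigma$, whenever $T\leq1$ is smaller than the lifetime of $\varphi$. This holds in both $\sM$ and $\sM_0$, and the lower bound holds for every coupling; see Theorem \ref{ThmMain}. In $\sM$ the lifetime is infinite, so no stopping is needed (Theorem \ref{ThmGlobal}). The proof also gives \eqref{EqIntro} for the original kinetic Brownian motion on a closed manifold of dimension at least three, where it appears to be new as well.

\smallskip

As in \cite{ABP}, we first work in the tangent space and then transport the result by a rough differential equation. The velocity is the projection of a linear Lorentz flow, a form of the conformal invariance known for the isotropic flow on spheres \cite{Bax}. A Lyapunov function for this flow replaces the trace condition, and leads to an integration by parts formula on path space. Such a formula gives a transport bound through a Gaussian interpolation, an idea of Ledoux, Nourdin and Peccati \cite{LNP} that builds on \cite{OV}. We make two additions. The Hessian of the test function is split along dyadic intervals, so that each scale moves the path and all its iterated integrals by about $\sigma^{-2}$. The modes of the noise are interpolated at different speeds, so that no decay of the $\alpha_i$ is needed beyond $\tr C<\infty$. Stein identities were combined with a dyadic induction by Chatterjee \cite{Cha} for the simple random walk. The use of reflections to cancel the mean area comes from \cite{Per}, and the use of high order iterated integrals to preserve a rate comes from Friz and Riedel \cite{FR}.

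Section \ref{SecFlat} constructs the coupling in a Hilbert space. Section \ref{SecGeometry} proves the stability estimate for Cartan development. The main theorems are in Section \ref{SecMain}. A regularity property of the Hodge projector is deferred to Appendix \ref{AppHodge}.

\bigskip

\noindent\textbf{Notations.}
\begin{itemize}
\item Hilbert norms and operator norms are written $|\cdot|$, and Hilbert--Schmidt norms $|\cdot|_\HS$. Tensor products of Hilbert spaces carry their Hilbert norm.
\item We put $\|Z\|_p=\E[|Z|^p]^{1/p}$, with a second subscript when another norm replaces $|\cdot|$. Bounds on $\|\cdot\|_p$, in hypotheses and conclusions, are meant for every $2\leq p<\infty$.
\item We write $A\lesssim A'$ for $A\leq cA'$, and $A\preceq A'$ for $A\leq c(\log\sigma)^cA'$. In Section \ref{SecFlat}, $c$ may depend on $C$ and on exponents such as $p$ and $n$, but not on $\sigma$, on times or on scales. The constants $\kappa_p>0$ depend only on $C$ and $p$.
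\item The $n$-th iterated integral of a Lipschitz path $Y$ over $[s,t]$ is $\bY^n_{s,t}$. The series $\bY_{s,t}=1+\sum_n\bY^n_{s,t}$ satisfies Chen's relation $\bY_{s,t}=\bY_{s,r}\bY_{r,t}$ in the tensor algebra. For a Brownian motion we use Stratonovich integrals.
\end{itemize}

\section{Strong approximation in a Hilbert space}\label{SecFlat}

Let $H$ be a separable Hilbert space with unit sphere $S$. Let $C$ be a non-negative trace-class operator on $H$ \emph{of infinite rank}. Choose an orthonormal basis $(e_i)_{i\geq1}$ of $(\ker C)^\perp$ with $Ce_i=\alpha_i^2e_i$ and $\alpha_1\geq\alpha_2\geq\dots>0$. Write $\pr_m$ for the projection on the first $m$ basis vectors, $\gamma$ for the centered Gaussian measure with covariance $C$, and $W$ for a Brownian motion with that covariance.

The \textbf{velocity process} solves
\begin{equation}\label{EqV}
dv_t=P_{v_t}({\circ dW_t})=P_{v_t}(dW_t)-\tfrac12\big(\tr C+C-2(Cv_t,v_t)\big)v_t\,dt,
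\end{equation}
with $v_0\in S$ independent of $W$. With $\eps:=\sigma^{-2}$, the time-rescaled \textbf{position process} is
\[
X^\sigma_t:=\frac1\eps\int_0^tv_{r/\eps^2}\,dr,\qquad 0\leq t\leq1 .
\]

\subsection{Contraction of the velocity flow}

Consider on $\R\oplus H$ the linear equation
\begin{equation}\label{EqLinear}
d\rho_t=(u_t,{\circ dW_t}),\qquad du_t=\rho_t\,{\circ dW_t},
\end{equation}
whose It\^o corrections are $\frac12(\tr C)\rho_t$ and $\frac12Cu_t$. It has a fundamental solution $g_t$, since $g_t-\Id$ solves an affine equation in the space of Hilbert--Schmidt operators. By the chain rule, $g_t$ preserves the Lorentz form $\rho\rho'-(u,u')$. In particular it is injective.

For $v\in S$ set $(\rho_t(v),u_t(v)):=g_t(1,v)$. Then $\rho_t(v)=|u_t(v)|>0$, and $\phi_t(v):=u_t(v)/\rho_t(v)$ solves \eqref{EqV} and is smooth in $v$. Lorentz invariance gives
\begin{equation}\label{EqConformal}
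|\phi_t(v)-\phi_t(w)|^2=\frac{|v-w|^2}{\rho_t(v)\rho_t(w)} .
\end{equation}
Put $J_t(v):=d\phi_t(v)P_v$. For an operator $A$ with entries $A_{ij}=(e_i,Ae_j)$, define
\[
|A|_*:=|A|+\Big(\sum_{i\neq j}A_{ij}^2\Big)^{1/2}.
\]

\begin{proposition}\label{PropContraction}
Uniformly in $v,w\in S$ and $t\geq0$,
\[
\|\phi_t(v)-\phi_t(w)\|_p\lesssim e^{-\kappa_pt},\qquad \|J_t(v)\|_{p,*}\lesssim e^{-\kappa_pt}.
\]
\end{proposition}

\begin{proof}
Let $A=(C+\lambda)^{-1}$. As the rank is infinite, we can fix $\lambda>0$ so small that $\tr(AC)\geq p+4$. The process $N_t=(Au_t,u_t)$ satisfies
\[
dN_t=2\rho_t(Au_t,dW_t)+\big((ACu_t,u_t)+\rho_t^2\tr(AC)\big)dt .
\]
Since $AC\geq0$ and $ACA\leq A\leq\lambda^{-1}$, the drift of $N_t^{-p/2}$ is at most
\[
-\tfrac p2\,N_t^{-p/2-1}\rho_t^2\big(\tr(AC)-p-2\big)\leq-p\lambda N_t^{-p/2}.
\]
So $e^{p\lambda t}N_t^{-p/2}$ is a supermartingale. As $N_t$ is comparable to $\rho_t^2$, we get $\|\rho_t(v)^{-1}\|_p\lesssim e^{-\lambda t}$. The first bound follows from \eqref{EqConformal}.

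Set $O_t=\rho_t(v)J_t(v)$, so that $|O_t|\leq1$ by \eqref{EqConformal}. If $(\rho'_t,u'_t)=g_t(0,P_vy)$, then $O_ty=u'_t-\rho'_tv_t$, whence
\[
dO_ty=-v_t\,(O_ty,{\circ dW_t})=-v_t\,(O_ty,dW_t)-\tfrac12(1-2v_t\otimes v_t)CO_ty\,dt .
\]
The noise coefficient $w\mapsto v_t\otimes O_t^*w$ is a contraction from $H$ to the Hilbert--Schmidt operators, and the drift is bounded in $|\cdot|_\HS$. Hence $\|O_t-\Id\|_{p,\HS}\lesssim1+t$. H\"older's inequality gives the second bound.
\end{proof}

\subsection{Reversibility and mixing}

Let $\nu$ be the probability measure proportional to $|u|^{-1}\gamma(du)$, and let $\mu$ be its image under $u\mapsto u/|u|$. This is the invariant measure found in \cite{Per,ABP}. All negative moments of $|u|$ under $\gamma$ are finite, since $|u|\geq|\pr_mu|$ for every $m$. Write $\mathcal P_t$ for the semigroup of \eqref{EqV}.

A family of random paths is called \textbf{symmetric} if its joint law is invariant under each coordinate reflection $e_i\mapsto-e_i$. The velocity started from $\mu$ is symmetric.

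\begin{proposition}\label{PropMixing}
The measure $\mu$ is reversible. Every centered Hilbert-valued $f\in L^p(\mu)$ satisfies $\|\mathcal P_tf\|_{L^p(\mu)}\leq2e^{-\kappa_pt}\|f\|_{L^p(\mu)}$. Moreover the numbers
\[
q_i:=2\int_0^\infty\E_\mu[v^i_0v^i_t]\,dt
\]
satisfy $\alpha_i^2\lesssim q_i\lesssim\alpha_i^2$.
\end{proposition}

\begin{proof}
First replace $W$ by $\pr_mW$, with $m\geq2$, and work on the sphere of $\pr_mH$. The generator is $\frac12\sum\alpha_i^2V_i^2$, where $V_i(v)=e_i-v^iv$. The corresponding measure $\mu_m$ has density proportional to $(C^{-1}v,v)^{-(m-1)/2}$. Since $\operatorname{div}V_i=-(m-1)v^i$, we find
\[
\alpha_i^2\operatorname{div}_{\mu_m}V_i=-(m-1)\,v^i/(C^{-1}v,v).
\]
As $\sum v^iV_i=0$, the generator equals $-\frac12\sum\alpha_i^2V_i^*V_i$, so $\mu_m$ is reversible. When $m\to\infty$ the solutions of \eqref{EqLinear} converge in $L^2$, and the weights $|\pr_mu|^{-1}$ converge in $L^1(\gamma)$ by domination. Thus $\mu$ is reversible.

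For a centered real Lipschitz function $f$, Proposition \ref{PropContraction} gives $\sup|\mathcal P_tf|\leq c_fe^{-\kappa t}$, with $\kappa$ independent of $f$. By the spectral theorem, $\|\mathcal P_tf\|_2\leq\|f\|_2^{1-1/n}\|\mathcal P_{nt}f\|_2^{1/n}$. Letting $n\to\infty$ yields $\|\mathcal P_tf\|_2\leq e^{-\kappa t}\|f\|_2$. This extends by density to all centered $f$, and coordinatewise to Hilbert-valued $f$. Interpolating with the bound $2$ for $\mathcal P_t-\mu$ on $L^\infty$ gives the $L^p$ estimate.

Finally, $m_i:=\E_\mu[(v_0^i)^2]$ is a fixed multiple of $\int(u^i)^2|u|^{-3}d\gamma$. By Cauchy--Schwarz this integral lies between $(\int|u^i|d\gamma)^2/\int|u|^3d\gamma$ and $(\int(u^i)^4d\gamma\int|u|^{-6}d\gamma)^{1/2}$. So $m_i$ is comparable to $\alpha_i^2$. The function $\E_\mu[v_0^iv_t^i]/m_i$ is the Laplace transform of a probability measure, whose mean is at most $\tr C$ by \eqref{EqV}. By Jensen's inequality and the $L^2$ bound, it lies between $e^{-t\tr C}$ and $e^{-\kappa t}$.
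\end{proof}

From now on $B$ is a Brownian motion with covariance $Q:=\diag(q_i)$. By symmetry, this is the limit covariance of \cite{ABP}.

\emph{Until Section \ref{SubsubEnd}, $(v_t)_{t\in\R}$ is the two-sided stationary process.} It stays in $(\ker C)^\perp$, so until then we may assume that $(e_i)$ is a basis of $H$.

\subsection{Integration by parts on path space}

Call $\Psi$ a \textbf{test functional} if it is a smooth function of finitely many integrals $\int_Iv^j_t\,dt$ over bounded intervals. Write $\nabla^j_t\Psi$ for its gradient in $L^2(\R,H)$. Both $\Psi$ and its gradient are bounded, because $|v_t|=1$.

\begin{proposition}\label{PropIBP}
There is a measurable family of random operators $K(s,t)$, jointly stationary with $v$, such that for every test functional
\begin{equation}\label{EqIBP}
\E[v^i_s\Psi]=\alpha_i^2\sum_j\E\int_\R K_{ij}(s,t)\,\nabla^j_t\Psi\,dt .
\end{equation}
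The operator $K(s,t)$ depends only on the path $v$ between times $s$ and $t$. Applying a coordinate reflection $R$ to $v$ turns it into $RK(s,t)R$. Moreover
\begin{equation}\label{EqKDecay}
\|K(s,t)\|_{p,*}\lesssim e^{-\kappa_p|t-s|},\qquad\int_\R\E K(0,t)\,dt=D:=\diag(q_i/\alpha_i^2).
\end{equation}
\end{proposition}

\begin{proof}
We treat $s=0$ and define the other operators by time shifts. By reversibility we can realize $v_{\pm t}=\phi^\pm_t(u/|u|)$ for $t\geq0$, where $u\sim\nu$ and the two flows $\phi^\pm$ are independent.

Write $|u|^{-2}=\frac12\int_0^\infty e^{-\lambda|u|^2/2}d\lambda$. Under the normalized measure $e^{-\lambda|u|^2/2}\gamma(du)$, the coordinates are independent Gaussians with variances $\alpha_i^2/(1+\lambda\alpha_i^2)$. Freezing the flows and integrating by parts in $u^i$, we get
\[
\int\frac{u^i}{|u|^2}\Psi\,d\gamma=\alpha_i^2\int k_i(u)\,\partial_{u^i}\Psi\,d\gamma,\qquad k_i(u):=\frac12\int_0^\infty\frac{e^{-\lambda|u|^2/2}}{1+\lambda\alpha_i^2}\,d\lambda\leq|u|^{-2}.
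\]
Now $\partial_{u^i}v_{\pm t}=|u|^{-1}J^\pm_t(v_0)e_i$, and the factor $|u|^{-1}$ restores the density of $\nu$. So \eqref{EqIBP} holds with
\begin{equation}\label{EqK}
K(0,\pm t):=\E\big[\diag(k_i(u))\,J^\pm_t(v_0)^*\,\big|\,v\big].
\end{equation}
The integrand has $*$-norm at most $|u|^{-2}|J_t^\pm(v_0)|_*$. Proposition \ref{PropContraction} therefore gives the decay in \eqref{EqKDecay}, and justifies the use of Fubini's theorem.

Given $u$ and $(\phi^+_r)_{r\leq t}$, the law of $v$ outside $[0,t]$ depends only on $(v_0,v_t)$. Hence $K(0,t)$ depends only on $v|_{[0,t]}$, and likewise for negative times. Reflecting $u$ and the two noises preserves their law and conjugates the integrand in \eqref{EqK}, which gives the reflection property. For the last identity, take $\Psi=\int_{-T}^Tv^j_t\,dt$ and let $T\to\infty$.
\end{proof}

\subsection{Iterated integrals of locally dependent paths}

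Fix $\sigma\geq3$. Let $h$ be the power of $2$ for which
\[
(\log\sigma)^2\leq h/\eps^2<2(\log\sigma)^2 .
\]
Then $\sqrt h\preceq\eps$, and $e^{-\kappa_ph/\eps^2}\lesssim h^m$ for every fixed $m$.

Take $B$ two-sided and independent of $v$. For an interval $I$, let $\cG_I$ be generated by $(v_{t/\eps^2})_{t\in I}$ and the increments of $B$ within $I$. Put $\cG_t=\cG_{(-\infty,t]}$. For $w\geq h$, a process $(Z_r)$ is \textbf{$w$-local} if each $Z_r$ is $\cG_{[r-w,r+w]}$-measurable. Below, $0\leq s\leq t\leq1$ and $\ell:=t-s$.

\begin{lemma}\label{LemSum}
Let $Z$ be Hilbert-valued, centered and $w$-local. Let $\Phi_r$ be $\cG_{r-2w}$-measurable operators with values in a Hilbert space. Then
\[
\Big\|\int_s^t\Phi_rZ_r\,dr\Big\|_p\lesssim\sqrt{w\ell}\;\sup_r\|\Phi_r\|_{2p}\,\sup_r\|Z_r\|_{2p}.
\]
\end{lemma}

\begin{proof}
The case $\ell\leq w$ is trivial. Put $Z'_r=\E[Z_r|\cG_{r-2w}]$. The Markov property and Proposition \ref{PropMixing} give $\|Z'_r\|_{2p}\lesssim\sqrt h\,\|Z_r\|_{2p}$, so the contribution of $Z'$ obeys the bound. For fixed $x\in[0,3w)$, the variables $\Phi_r(Z_r-Z'_r)$ with $r\in[s,t]\cap(x+3w\mathbb Z)$ are martingale differences, and there are $O(\ell/w)$ of them. Apply Burkholder's inequality and integrate in $x$.
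\end{proof}

\begin{lemma}\label{LemMoments}
Let $Y$ be a random Lipschitz path in $H$ whose derivative is centered and $w$-local, with $\|\dot Y_r\|_p\preceq w^{-1/2}$. Then $\|\bY^n_{s,t}\|_p\preceq\ell^{n/2}$ for every $n$.
\end{lemma}

\begin{proof}
We argue by induction on $n$. With $r'=\max(s,r-3w)$, write
\[
\bY^n_{s,t}=\int_s^t\bY^{n-1}_{s,r'}\dot Y_r\,dr+\int_s^t\big(\bY^{n-1}_{s,r}-\bY^{n-1}_{s,r'}\big)\dot Y_r\,dr .
\]
Lemma \ref{LemSum} bounds the first integral. The second vanishes if $n=1$. If $n\geq2$, Chen's relation gives $\|\bY^{n-1}_{s,r}-\bY^{n-1}_{s,r'}\|_p\preceq w^{1/2}\ell^{(n-2)/2}$, and H\"older's inequality concludes.
\end{proof}

Write $\partial_U\bY$ for the derivative of $\bY$ when $Y$ moves in the direction of a Lipschitz path $U$. The next lemma shows that a rapidly oscillating perturbation of height $\eta$ changes the iterated integrals by about $\eta$, whatever its frequency.

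\begin{lemma}\label{LemPerturbation}
Let $Y$ be as in Lemma \ref{LemMoments}, let $\eta>0$, and let $U$ satisfy one of the following conditions.
\begin{itemize}
\item[(a)] $\|\dot U_r\|_p\preceq\eta$.
\item[(b)] The pair $(Y,U)$ is symmetric. For some $\Delta\geq w$, the process $\dot U$ is $2\Delta$-local, $\|\dot U_r\|_p\preceq\eta/\Delta$, and $U$ vanishes at the points of a grid $t_0+\Delta\mathbb Z$ that lie in $[0,1]$.
\end{itemize}
Then $\|\partial_U\bY^n_{s,t}\|_p\preceq\eta\,\ell^{(n-1)/2}$ for every $n\geq1$.
\end{lemma}

\begin{proof}
Let $\Ad_{s,r}$ be conjugation by $\bY_{s,r}$ in the tensor algebra, and let $\Ad^j_{s,r}$ be its part raising the degree by $j$. Then $\Ad_{s,r}=\Ad_{s,r'}\Ad_{r',r}$, and Lemma \ref{LemMoments} gives $\|\Ad^j_{s,r}\|_p\preceq(r-s)^{j/2}$. We have
\[
\partial_U\bY_{s,t}=\int_s^t\bY_{s,r}\dot U_r\bY_{r,t}\,dr=\Big(\int_s^t\Ad_{s,r}\dot U_r\,dr\Big)\bY_{s,t}.
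\]
It is thus enough to bound $\int_s^t\Ad^{n-1}_{s,r}\dot U_r\,dr$ by $\eta\ell^{(n-1)/2}$ for each $n$. In case (a) this is immediate.

In case (b), it is equally immediate for the incomplete grid intervals at the ends of $[s,t]$, whose total length is at most $2\Delta$. On a complete grid interval, let $\bar r$ be the left endpoint and expand
\[
\Ad^{n-1}_{s,r}\dot U_r=\sum_{j=0}^{n-1}\Ad^{n-1-j}_{s,\bar r}\Ad^j_{\bar r,r}\dot U_r .
\]
The term $j=0$ integrates to zero. Since $\Delta\leq\ell$, each term with $j\geq2$ has norm $\preceq\eta\ell^{(n-3)/2}$, which suffices.

For $j=1$, consider the bracket
\[
Z_r:=\Ad^1_{\bar r,r}\dot U_r=[Y_r-Y_{\bar r},\dot U_r].
\]
It is $2\Delta$-local and $\|Z_r\|_p\preceq\eta\Delta^{-1/2}$. It is also centered: its diagonal entries vanish, and each other entry is odd under a coordinate reflection. Replace $\Ad^{n-2}_{s,\bar r}$ by $\Ad^{n-2}_{s,r'}$, where $r'=\max(s,r-5\Delta)$. This changes nothing if $n=2$, and otherwise changes the integrand by $\preceq\eta\ell^{(n-3)/2}$. Lemma \ref{LemSum} bounds the remaining integral by $\sqrt{\Delta\ell}\;\ell^{(n-2)/2}\,\eta\Delta^{-1/2}$, as required.
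\end{proof}

For processes that depend on $B$ alone, we have $Z'=0$ in the proof of Lemma \ref{LemSum}. The three lemmas then hold for every $w>0$, with $\lesssim$ in place of $\preceq$.

\subsection{Coupling of the rough path lifts}

For $0\leq\theta<1/2$ and $N\geq1$, set
\[
\mathsf d_{\theta,N}(\bX,\bY):=\max_{1\leq n\leq N}\ \sup_{0\leq s<t\leq1}\frac{|\bX^n_{s,t}-\bY^n_{s,t}|}{(t-s)^{n\theta}} .
\]

\begin{theorem}\label{ThmFlat}
Let the initial velocity have any law on $S$. There is a probability space carrying $B$ and, for each $\sigma\geq3$, a copy of $X^\sigma$, such that for all $n\geq1$ and $0\leq s\leq t\leq1$,
\begin{equation}\label{EqFlat}
\big\|\bX^{\sigma,n}_{s,t}-\bB^n_{s,t}\big\|_p\preceq\sigma^{-2}(t-s)^{(n-1)/2}.
\end{equation}
Moreover, for all $0\leq\theta<1/2$, $N\geq1$ and $\delta>0$,
\begin{equation}\label{EqHolder}
\big\|\mathsf d_{\theta,N}(\bX^\sigma,\bB)\big\|_p\lesssim\sigma^{-2(1-2\theta)+\delta}.
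\end{equation}
The constants do not depend on the initial law.
\end{theorem}

The exponent $2(1-2\theta)$ is optimal. Indeed, at time $t=\lambda\sigma^{-4}$ we have $|X^\sigma_t|\leq\lambda\sigma^{-2}$ and $\E|B_t|=c\sqrt\lambda\,\sigma^{-2}$, and $\lambda$ can be fixed small.

\subsubsection{Polygonal paths}

Divide $[0,1]$ into the cells $I_a=[(a-1)h,ah]$. We identify a polygonal path started at $0$ with the list of its increments over these cells. Let $X$ be the position process with stationary velocity. Let $\bar X=(\xi_a)$ and $\bar B=(\beta_a)$ be the polygonal interpolations of $X$ and $B$.

\begin{proposition}\label{PropPolygon}
There is a coupling of $\bar X$ and $\bar B$ such that, for all $n$, $s$ and $t$,
\[
\big\|\bar\bX^n_{s,t}-\bar\bB^n_{s,t}\big\|_p\preceq\sqrt h\,(t-s)^{(n-1)/2}.
\]
\end{proposition}

\begin{proof}
We keep $v$ and $B$ independent until the last step.

\smallskip
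\emph{Step 1: the covariance defect.} Define
\[
G_{ab}:=\frac1{\eps^2}\int_{I_a}\!\int_{I_b}K\Big(\frac s{\eps^2},\frac t{\eps^2}\Big)dt\,ds-\mathbf 1_{a=b}\,hD,\qquad G_a:=\sum_{|b-a|\leq1}G_{ab}.
\]
By \eqref{EqKDecay} and the choice of $h$,
\begin{equation}\label{EqG}
\|G_{ab}\|_{p,*}\lesssim h,\qquad\|G_{ab}\|_{p,*}\lesssim h^3\ \text{ if }|a-b|\geq2,\qquad|\E G_a|_*\lesssim h^3\ \text{ if }1<a<1/h .
\end{equation}

\smallskip
\emph{Step 2: the interpolation.} Put $i_0=h^{-2}$. For $\tau\geq-1$, define the angles
\[
\vartheta_i(\tau)=\tfrac\pi2\min(1+\tau,1)\quad(i>i_0),\qquad\vartheta_i(\tau)=\arctan\big(\max(\tau,0)/\alpha_i\big)\quad(i\leq i_0).
\]
Write $c_i=\cos\vartheta_i$ and $s_i=\sin\vartheta_i$. Let $Y=Y^\tau$ be the polygonal path with increments $c_i\xi^i_a+s_i\beta^i_a$. It equals $\bar X$ at $\tau=-1$ and tends to $\bar B$ as $\tau\to\infty$. It satisfies the hypotheses of Lemma \ref{LemMoments} with $w=h$, uniformly in $\tau$.

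Let $\Psi$ be a smooth compactly supported function of finitely many coordinates of $Y$. Differentiate $\E\Psi(Y)$ in $\tau$. Apply \eqref{EqIBP} to the terms containing $\xi$, and Gaussian integration by parts to those containing $\beta$. Since $s_i\dot s_i=-c_i\dot c_i$, we obtain
\begin{equation}\label{EqHessian}
\frac d{d\tau}\E\Psi(Y)=\sum_{a,b,i,j}\E\big[(\cT G_{ab})_{ij}\,\partial_{a,i}\partial_{b,j}\Psi(Y)\big],\qquad(\cT G)_{ij}:=\alpha_i^2\dot c_i\,G_{ij}\,c_j .
\end{equation}

Let $\Lambda=\diag(s_i\sqrt{q_i})$. We split $\cT=\cT'+\cT''$ and choose $\omega=\omega(\tau)$ so that, with the convention $0/0=0$,
\begin{equation}\label{EqT}
|\Lambda^{-1}\cT'G|_\HS+|(\cT'G)\Lambda^{-1}|_\HS\lesssim\omega|G|_*,\qquad|\Lambda^{-1}\cT''G|_\HS\lesssim h\,\omega|G|_* .
\end{equation}

For $\tau<0$, only the rows $i>i_0$ of $\cT G$ are non-zero. As $q_i\gtrsim\alpha_i^2$, we have $|(\Lambda^{-1}\cT G)_{ij}|\lesssim\alpha_i|G_{ij}|$. Let $\cT'G$ and $\cT''G$ be the diagonal and off-diagonal parts of $\cT G$, and take $\omega=1$. Then \eqref{EqT} holds, because $\sum\alpha_i^2<\infty$ and $\alpha_{i_0}^2\leq\tr C/i_0$.

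For $\tau>0$, only the entries with $i,j\leq i_0$ are non-zero. For these indices $\alpha_i^2|\dot c_i|=\tau c_i^3$ and $s_i\sqrt{q_i}\gtrsim\tau c_i$. So the entries of both $\Lambda^{-1}\cT G$ and $(\cT G)\Lambda^{-1}$ are $\lesssim c_i^2|G_{ij}|$. Then \eqref{EqT} holds with $\cT''=0$ and $\omega=(\sum_{i\leq i_0}c_i^4)^{1/2}$.

A non-negative non-increasing sequence $(x_i)$ is a positive combination of indicators of initial segments. The triangle inequality therefore bounds its $\ell^2$ norm by $\sum x_i/\sqrt i$. Hence
\begin{equation}\label{EqOmega}
\int_0^\infty\omega\,d\tau\leq\sum_{i\leq i_0}\frac1{\sqrt i}\int_0^\infty\frac{\alpha_i^2\,d\tau}{\alpha_i^2+\tau^2}=\frac\pi2\sum_{i\leq i_0}\frac{\alpha_i}{\sqrt i}\lesssim\sqrt{\log i_0}\preceq1 .
\end{equation}

\smallskip
\emph{Step 3: removing one derivative.} For real sequences $\chi,\psi$ indexed by the cells and a matrix $A$ depending only on $v$, put
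\[
\cH(A;\chi,\psi):=\sum_{a,b,i,j}\chi_a\psi_b\,\E\big[A_{ij}\,\partial_{a,i}\partial_{b,j}\Psi(Y)\big].
\]
The variables $\mathsf g^i_a=\beta^i_a/\sqrt{hq_i}$ are independent standard Gaussians. Integrating by parts in them gives
\begin{equation}\label{EqGauss}
\cH(A;\chi,\psi)=\E\big[d\Psi(Y)[\psi\,\Xi]\big],\qquad\Xi^j:=h^{-1/2}\sum_{a,i}\chi_a\,\mathsf g^i_a\,(\Lambda^{-1}A)_{ij},
\end{equation}
where $\psi\,\Xi$ is the path with increments $\psi_b\Xi$. Given $v$, the vector $\Xi$ is Gaussian, so
\begin{equation}\label{EqXi}
\|\Xi\|_p\lesssim h^{-1/2}\,|\chi|_{\ell^2}\,\|\Lambda^{-1}A\|_{p,\HS}.
\end{equation}
By symmetry of the Hessian, $\cH(A;\psi,\chi)=\cH(A^*;\chi,\psi)$. So when $A$ is of the form $\cT'G$, the bound \eqref{EqT} lets us remove either of the two derivatives.

\smallskip
\emph{Step 4: the dyadic decomposition.} We claim that there is a polygonal path $U^\tau$, not depending on $\Psi$, such that
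\begin{equation}\label{EqVelocity}
\frac d{d\tau}\E\Psi(Y)=\E\big[d\Psi(Y)[U^\tau]\big],\qquad\big\|\partial_{U^\tau}\bY^n_{s,t}\big\|_p\preceq\omega\sqrt h\,(t-s)^{(n-1)/2}.
\end{equation}
We obtain it as a sum of $O(\log\sigma)$ paths, each covered by Lemma \ref{LemPerturbation} with $\eta=\omega\sqrt h$. Each comes from \eqref{EqGauss}, so it forms a symmetric pair with $Y$ by Proposition \ref{PropIBP}.

Let $\delta_a$ be the indicator of the $a$-th cell. The right side of \eqref{EqHessian} is $\sum_{a,b}\cH(\cT G_{ab};\delta_a,\delta_b)$. First collect all terms containing $\cT''$ and all terms with $|a-b|\geq2$. By \eqref{EqG}, \eqref{EqT} and \eqref{EqXi}, they give a path whose increments are $\lesssim\omega h^{3/2}$ in $L^p$. This is case (a).

For $|a-b|=1$, write $\delta_b=\delta_a+(\delta_b-\delta_a)$. The term $\cH(\cT'G_{ab};\delta_a,\delta_b-\delta_a)$ gives a tent-shaped path over $I_a\cup I_b$. Its height is $\cG_{I_a\cup I_b}$-measurable and $\lesssim\eta$ in $L^p$. Grouping these tents by the parity of $\min(a,b)$ gives two paths in case (b), with $\Delta=2h$.

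There remains $\sum_a\cH(\cT'G_a;\delta_a,\delta_a)$. For each dyadic interval $I\subset[0,1]$ of length at least $h$, put
\[
A_I:=\sum_{I_a\subset I}\cT'G_a,\qquad\chi_I:=\frac h{|I|}\sum_{I_a\subset I}\delta_a .
\]
If $I\neq[0,1]$, let $\hat I$ be its dyadic parent and put $\psi_I=\chi_I-\chi_{\hat I}$. Then
\[
\chi_I\otimes\chi_I-\chi_{\hat I}\otimes\chi_{\hat I}=\chi_I\otimes\psi_I+\psi_I\otimes\chi_{\hat I}.
\]
Telescoping along the ancestors of each cell turns the remaining sum into
\begin{equation}\label{EqDyadic}
\cH\big(A_{[0,1]};\chi_{[0,1]},\chi_{[0,1]}\big)+\sum_{I\neq[0,1]}\Big(\cH(A_I;\chi_I,\psi_I)+\cH(A_I^*;\chi_{\hat I},\psi_I)\Big).
\end{equation}

The step process equal to $G_a-\E G_a$ on $I_a$ is centered and $2h$-local. Apply Lemma \ref{LemSum} to its images under $\Lambda^{-1}\cT'$ and $(\cT'\,\cdot\,)\Lambda^{-1}$, and bound the means by \eqref{EqG}. This gives
\[
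\|\Lambda^{-1}A_I\|_{p,\HS}+\|\Lambda^{-1}A_I^*\|_{p,\HS}\lesssim\omega\sqrt{h|I|}.
\]
Since $|\chi_I|_{\ell^2}=\sqrt{h/|I|}$, every vector $\Xi$ arising from \eqref{EqDyadic} satisfies $\|\Xi\|_p\lesssim\eta$.

The first term of \eqref{EqDyadic} gives the linear path $t\,\Xi$, which is in case (a). The path with increments $\psi_I$ is a tent over $\hat I$ with slopes $\pm1/|\hat I|$. The corresponding vectors $\Xi$ depend only on the $h$-neighbourhood of $\hat I$. So the terms with a given value of $|\hat I|=\Delta$ add up to a path in case (b). This proves \eqref{EqVelocity}.

\smallskip
\emph{Step 5: the coupling.} We use the superposition principle \cite[Theorem 8.2.1]{AGS}. Suppose that a narrowly continuous curve $(\mu_\tau)$ of probability measures on a Euclidean space solves $\partial_\tau\mu_\tau+\operatorname{div}(b_\tau\mu_\tau)=0$ on a compact interval, with $\iint|b_\tau|^2d\mu_\tau d\tau<\infty$. Then there is a random absolutely continuous curve $y_\tau$ with marginals $\mu_\tau$ and $\dot y_\tau=b_\tau(y_\tau)$.

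By \eqref{EqVelocity} and the boundedness of $\omega$, this applies on $[-1,m]$ to the laws of $\pr_mY^\tau$, with
\[
b_\tau(\pr_mY^\tau)=\E\big[\pr_mU^\tau\,\big|\,\pr_mY^\tau\big].
\]
For almost every $\tau$, the $\tau$-derivative of the $n$-th iterated integral of $y_\tau$ has the law of a conditional expectation of $\pr_m^{\otimes n}\partial_{U^\tau}\bY^n_{s,t}$. By Jensen's inequality it obeys the bound in \eqref{EqVelocity}. Integrating in $\tau$ and using \eqref{EqOmega}, we see that $(y_{-1},y_m)$ satisfies all the required estimates, uniformly in $m$.

The two marginals converge to the laws of $\bar X$ and $\bar B$ as $m\to\infty$, so these couplings are tight. Iterated integrals of polygonal paths are continuous in the increments. By Fatou's lemma, any limit point has the stated properties.
\end{proof}

\subsubsection{Proof of Theorem \ref{ThmFlat}}\label{SubsubEnd}

We compare each path with its polygonal interpolation, and then change the initial velocity.

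Put $U=X-\bar X$, so that $|\dot U|\leq2/\eps\preceq h^{-1/2}$. Lemma \ref{LemPerturbation}(b) applies to $Y=\bar X+\lambda U$, with $w=\Delta=h$ and $\eta=\sqrt h$. Integrating over $\lambda\in[0,1]$ gives $\|\bX^n_{s,t}-\bar\bX^n_{s,t}\|_p\preceq\sqrt h\,\ell^{(n-1)/2}$.

Let $B^{(m)}$ be the polygonal interpolation of $B$ with mesh $2^{-m}$. The same argument, in its version for $B$ alone, compares $B^{(m)}$ with $B^{(m+1)}$. By the Wong--Zakai theorem, the coordinates of their iterated integrals converge to the Stratonovich integrals. Summing a geometric series, we get
\begin{equation}\label{EqWZ}
\big\|\bB^{(m),n}_{s,t}-\bB^n_{s,t}\big\|_p\lesssim2^{-m/2}\ell^{(n-1)/2},\qquad\big\|\bB^{(m),n}_{s,t}\big\|_p+\big\|\bB^n_{s,t}\big\|_p\lesssim\ell^{n/2}.
\end{equation}

Now let $X^\sigma$ have the prescribed initial velocity and the same noise $W$ as $X$. By Proposition \ref{PropContraction},
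\[
\int_s^t\|\dot X^\sigma_r-\dot X_r\|_p\,dr\lesssim\min(\eps,\ell/\eps)\leq\min(\eps,\sqrt\ell).
\]
We insert this in the identity
\[
\bX^\sigma_{s,t}-\bX_{s,t}=\int_s^t\bX^\sigma_{s,r}\,(\dot X^\sigma_r-\dot X_r)\,\bX_{r,t}\,dr .
\]
Lemma \ref{LemMoments} and induction on $n$ give $\|\bX^{\sigma,n}_{s,t}\|_p\preceq\ell^{n/2}$ and $\|\bX^{\sigma,n}_{s,t}-\bX^n_{s,t}\|_p\preceq\eps\,\ell^{(n-1)/2}$.

Gluing the couplings of $(X^\sigma,X)$, $(X,\bar X)$, $(\bar X,\bar B)$ and $(\bar B,B)$ proves \eqref{EqFlat}. Each $X^\sigma$ can then be realized as a measurable function of $B$ and one independent uniform variable. This gives a common probability space.

It remains to prove \eqref{EqHolder}. Since $\mathsf d_{\theta,N}$ increases with $\theta$, we may assume $\theta>0$. For $\theta<\theta'<1/2$, interpolating between \eqref{EqFlat} and the bounds $\ell^{n/2}$ gives
\[
\|\bX^{\sigma,n}_{s,t}-\bB^n_{s,t}\|_p\preceq\eps^{1-2\theta'}\ell^{n\theta'} .
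\]
Let $\Gamma$ be the supremum of $|\bX^{\sigma,n}_I-\bB^n_I|/|I|^{n\theta}$ over $n\leq N$ and dyadic intervals $I$. Define $\Gamma'$ in the same way from $|\bX^{\sigma,n}_I|+|\bB^n_I|$. Summing $p$-th moments, with $p(\theta'-\theta)>1$, gives $\|\Gamma\|_p\preceq\eps^{1-2\theta'}$ and $\|\Gamma'\|_p\preceq1$.

An interval with dyadic endpoints splits into dyadic intervals $I$, at most two of each length, so that $\sum|I|^\theta\lesssim\ell^\theta$. Chen's relation and continuity then yield $\mathsf d_{\theta,N}\lesssim\Gamma(1+\Gamma')^{N-1}$. Take $\theta'$ close to $\theta$. \qed

\medskip

The last argument also applies to \eqref{EqWZ}. By the Borel--Cantelli lemma, $\mathsf d_{\theta,N}(\bB^{(m)},\bB)\to0$ almost surely for all $\theta<1/2$ and all $N$. By scaling, the same holds on every bounded time interval.

\section{Development in the configuration space}\label{SecGeometry}

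\subsection{Extrinsic form of Cartan development}

Let $M$ be a closed, connected, oriented Riemannian manifold of dimension $d$, isometrically embedded in $\R^k$. Let $\sN$ be either $\sM=H^s(M,M)$, with $s>d/2$, or the group $\sM_0$ of its elements that preserve the volume form, with $s>d/2+1$. Both are closed submanifolds of $E:=H^s(M,\R^k)$; see \cite{EM}. We give $H:=T_\Id\sN$ any Hilbert norm equivalent to that of $E$.

For $\varphi\in\sN$, let $\Pi(\varphi):E\to T_\varphi\sN$ be the $L^2$-orthogonal projection. For the $L^2$ metric, the covariant derivative of a tangent field $y_t$ along $\varphi_t$ is $\Pi(\varphi_t)\dot y_t$. Differentiating $y=\Pi(\varphi)y$ shows that $y$ is parallel exactly when $\dot y=d\Pi(\varphi)[\dot\varphi]\,y$. The \textbf{Cartan development} of a path $x$ in $H$, in the sense of \cite[Definitions 3.4 and 3.5]{ABP}, is therefore given by
\begin{equation}\label{EqCartan}
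\dot\varphi=f\dot x,\qquad\dot f=d\Pi(\varphi)[f\dot x]\,f,
\end{equation}
with $\varphi_0=\Id$ and $f_0$ the inclusion of $H$ in $E$.

The pair $z=(\varphi,f)$ moves in the closed submanifold
\[
\sF:=\big\{(\varphi,f)\,;\ \varphi\in\sN,\ \Pi(\varphi)f=f\big\}
\]
of the Banach space $\mathcal E:=E\times\mathsf L(H,E)$. Indeed $\Pi^2=\Pi$ implies $\Pi\,d\Pi[\dot\varphi]\,\Pi=0$, so the vector field in \eqref{EqCartan} is tangent to $\sF$. It also follows that $\Pi\dot f=0$. Hence each frame $f_t$ preserves the $L^2$ norm.

Theorem \ref{ThmFlat} controls Hilbert tensor norms, and a bounded multilinear map need not extend to a Hilbert tensor product. We therefore need more than the smoothness of $\Pi$.

\begin{definition}
Let $E_1,E_2$ be Hilbert spaces. A smooth map $A$ from an open subset of $E$ to $\mathsf L(E_1,E_2)$ is \textbf{Hilbert-smooth} if each derivative $d^jA(\varphi)$ extends to a bounded operator from $E^{\otimes j}\otimes E_1$ to $E_2$, with norm locally bounded in $\varphi$.
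\end{definition}

By Taylor's formula, $dA$ is then Hilbert-smooth with values in $\mathsf L(E\otimes E_1,E_2)$. By the Leibniz rule, the class is stable under sums, operator products, inverses and tensoring with an identity. The next statement is proved in Appendix \ref{AppHodge}.

\begin{proposition}\label{PropHodge}
Every point of $\sN$ has a neighbourhood in $E$ to which $\Pi$ extends as a Hilbert-smooth map.
\end{proposition}

Using such an extension, write \eqref{EqCartan} as $\dot z=F^1(z)\dot x$. Put $F^0(z)=z$ and
\[
F^{n+1}(z)(\xi_0,\dots,\xi_n):=dF^n(z)[F^1(z)\xi_0](\xi_1,\dots,\xi_n).
\]

\begin{corollary}\label{CorF}
Near each point of $\sF$, every $F^n$ is a smooth map with values in $\mathsf L(H^{\otimes n},\mathcal E)$.
\end{corollary}

\begin{proof}
Define Hilbert-smooth maps $\Theta_n$, with values in $\mathsf L(E^{\otimes n},E)$, by $\Theta_1=\Id$ and
\[
\Theta_{n+1}(y_0,\dots,y_n)=d\Theta_n[y_0](y_1,\dots,y_n)+\sum_{j=1}^n\Theta_n\big(y_1,\dots,d\Pi[y_0]y_j,\dots,y_n\big).
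\]
By induction, the two components of $F^n(\varphi,f)$ for $n\geq1$ are $\Theta_n(\varphi)f^{\otimes n}$ and $\Theta_{n+1}(\varphi)f^{\otimes(n+1)}$, the last argument of the latter being left free. The map $f\mapsto f^{\otimes n}$ is a continuous polynomial with values in $\mathsf L(H^{\otimes n},E^{\otimes n})$.
\end{proof}

\subsection{Dependence on the driving path}

The proof of the next lemma follows the method of Davie \cite{Dav}. We give it because the tensor norms must enter only through Corollary \ref{CorF}.

\begin{lemma}\label{LemStability}
Let $\theta=2/5$, $N\geq4$, $A\geq1$ and $z_*\in\sF$. There are an open neighbourhood $\mathscr U$ of $z_*$ in $\sF$ and constants $T_0,c>0$ with the following property. Let $x,x'$ be Lipschitz paths on $[0,T]$, with $T\leq T_0$. Suppose that for some $0<\eta\leq1$ and all $n\leq N$,
\[
|\bx^n_{s,t}|,\ |\bx'^{\,n}_{s,t}|\leq A(t-s)^{n\theta},\qquad|\bx^n_{s,t}-\bx'^{\,n}_{s,t}|\leq\eta .
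\]
Then the solutions $z,z'$ of \eqref{EqCartan} driven by $x,x'$ and started in $\mathscr U$ exist on $[0,T]$, and
\begin{gather}
\Big|z_t-\sum_{n=0}^mF^n(z_s)\bx^n_{s,t}\Big|\leq c\,(t-s)^{(m+1)\theta},\qquad0\leq m\leq N,\label{EqEuler}\\
\sup_{t\leq T}|z_t-z'_t|\leq c\,\big(|z_0-z'_0|+\eta^{1-3/N}\big).\label{EqStability}
\end{gather}
\end{lemma}

\begin{proof}
Choose $r_0$ so that $F^1,\dots,F^N$ and their first three derivatives are bounded on the ball of radius $4r_0$ around $z_*$. Let $\mathscr U$ be the ball of radius $r_0$ in $\sF$.

Consider a solution started within $2r_0$ of $z_*$, for as long as it stays within $3r_0$. Write $[R]_\lambda=\sup|R_{s,t}|/(t-s)^\lambda$. For $n+m\leq N$, put
\[
R^{n,m}_{s,t}:=F^n(z_t)-\sum_{j=0}^mF^{n+j}(z_s)(\bx^j_{s,t}\otimes\cdot\,).
\]
Since $x$ is Lipschitz, this is $O((t-s)^{m+1})$. Chen's relation gives
\[
R^{n,m}_{s,t}-R^{n,m}_{s,r}-R^{n,m}_{r,t}=\sum_{j=1}^mR^{n+j,m-j}_{s,r}(\bx^j_{r,t}\otimes\cdot\,).
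\]
Take $r$ to be the midpoint. For $m\geq2$ we have $2^{1-(m+1)\theta}<1$, and we deduce
\begin{equation}\label{EqSewing}
[R^{n,m}]_{(m+1)\theta}\lesssim\sum_{j=1}^m[R^{n+j,m-j}]_{(m-j+1)\theta}.
\end{equation}
For $m\leq1$, writing $z_{s,t}=z_t-z_s$, we use Taylor's formula instead:
\begin{equation}\label{EqTaylor}
\begin{split}
R^{n,0}_{s,t}&=\int_0^1dF^n(z_s+\lambda z_{s,t})[z_{s,t}]\,d\lambda,\\
R^{n,1}_{s,t}&=dF^n(z_s)[R^{0,1}_{s,t}]+\int_0^1(1-\lambda)\,d^2F^n(z_s+\lambda z_{s,t})[z_{s,t},z_{s,t}]\,d\lambda .
\end{split}
\end{equation}

Set $a=[R^{0,0}]_\theta$ and $b=[R^{0,1}]_{2\theta}$. These relations give
\[
a\lesssim1+T^\theta b,\qquad b\lesssim1+T^\theta[R^{0,2}]_{3\theta}\lesssim1+T^\theta(a+a^2+b).
\]
Both $a$ and $b$ are continuous in $T$ and tend to $0$ with $T$. So $a+b\lesssim1$ if $T_0$ is small. After decreasing $T_0$, the solution moves by less than $r_0$, and hence exists on $[0,T]$. Induction on $m$ in \eqref{EqSewing} proves \eqref{EqEuler}.

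Next take two solutions $z,\tilde z$ with the same driver, and put
\[
\Sigma:=\sup|z-\tilde z|+[R^{0,0}-\tilde R^{0,0}]_\theta+[R^{0,1}-\tilde R^{0,1}]_{2\theta}.
\]
The bound \eqref{EqSewing} also holds for the differences $R-\tilde R$. With \eqref{EqTaylor}, it gives $[R^{0,2}-\tilde R^{0,2}]_{3\theta}\lesssim\Sigma$. As above, it follows that $\Sigma\lesssim|z_0-\tilde z_0|+T^\theta\Sigma$. For small $T_0$, solutions are thus uniformly Lipschitz in their starting point.

Finally, divide $[0,t]$ into $L=\lceil\eta^{-3/N}\rceil$ equal steps $[t_j,t_{j+1}]$. Let $z^j$ be the solution driven by $x$ and started from $z'_{t_j}$ at time $t_j$. By \eqref{EqEuler} with $m=N$,
\[
|z^j_{t_{j+1}}-z'_{t_{j+1}}|\lesssim\eta+L^{-(N+1)\theta}\lesssim\eta .
\]
The Lipschitz property gives $|z^j_t-z^{j+1}_t|\lesssim\eta$ and $|z_t-z^0_t|\lesssim|z_0-z'_0|$. Since $z^L_t=z'_t$, summing over $j$ proves \eqref{EqStability}.
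\end{proof}

\subsection{Development of Brownian motion}\label{SubsecBrownian}

Let $\zeta$ be the supremum of the times $T$ such that the solutions of \eqref{EqCartan} driven by $B^{(m)}$ exist on $[0,T]$ for large $m$ and converge uniformly there. Denote the limit by $z=(\varphi,f)$. By Lemma \ref{LemStability} and the remark ending Section \ref{SecFlat}, the following properties hold almost surely.

\begin{enumerate}
\item We have $\zeta>0$, and $z$ satisfies \eqref{EqEuler} locally on $[0,\zeta)$, with $\bB$ in place of $\bx$. So $z$ solves the rough differential equation driven by $\bB$, and $\varphi$ is the limit process of \cite{ABP}.

\item If $\zeta<\infty$, then $z_t$ has no limit as $t\uparrow\zeta$. Otherwise the lemma, applied at that limit, would extend the convergence beyond $\zeta$.

\item Let $T\leq1$, $T<\zeta$ and $N\geq4$. Suppose that Lipschitz paths $x_l$ satisfy $\mathsf d_{2/5,N}(\bx_l,\bB)\to0$. Then the solutions $z^l$ driven by $x_l$ exist on $[0,T]$ for large $l$, and
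\begin{equation}\label{EqTransfer}
\sup_{t\leq T}|z^l_t-z_t|=O\big(\mathsf d_{0,N}(\bx_l,\bB)^{1-3/N}\big).
\end{equation}
To see this, cover the compact set $z([0,T])$ by finitely many neighbourhoods $\mathscr U$. Divide $[0,T]$ into steps shorter than the corresponding times $T_0$. On each step in turn, apply \eqref{EqStability} to $x_l$ and $B^{(m)}$, and let $m\to\infty$.
\end{enumerate}

\section{Homogenization on the diffeomorphism group}\label{SecMain}

\textbf{Kinetic Brownian motion} $\varphi^\sigma$ on $\sN$ is the Cartan development of the process $X^\sigma$ in $H=T_\Id\sN$. The covariances used in \cite[Section 4]{ABP} are the powers of order $-a$ of the Laplacian on vector fields. For $d\geq2$ they have infinite rank, so the results below cover them whenever they are trace-class, that is, for $a>d/2$.

\subsection{The rate of convergence in $\sM$ and $\sM_0$}

\begin{theorem}\label{ThmMain}
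Let $\sN$ be $\sM$ or $\sM_0$. Let $C$ be any trace-class covariance of infinite rank on $H$, and let the initial velocity have any law. There is a deterministic constant $c_0>0$ for which the following holds on the probability space of Theorem \ref{ThmFlat}.

Let $\sigma$ run through a sequence $(\sigma_l)$ with $\sigma_l\geq l^b$ for some $b>0$. Almost surely, for all $\delta>0$ and all $T\in(0,1]$ with $T<\zeta$, the path $\varphi^\sigma$ is eventually defined on $[0,T]$ and eventually satisfies
\begin{equation}\label{EqMain}
c_0\,\sigma^{-2}\log\sigma\;\leq\;\sup_{t\leq T}\big|\varphi^\sigma_t-\varphi_t\big|_{H^s}\;\leq\;\sigma^{-2+\delta}.
\end{equation}
The upper bound also holds for the frames, in operator norm. The lower bound holds for every coupling of the $X^\sigma$ with $B$, the supremum being infinite if $\varphi^\sigma$ explodes by time $T$.
\end{theorem}

Every sequence tending to infinity has a subsequence of this kind. So for fixed $T$ and $\delta$, the probability that $T<\zeta$ and \eqref{EqMain} fails tends to $0$ as $\sigma\to\infty$ through the reals.

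\begin{proof}
Use \eqref{EqHolder} with $p$ large, Markov's inequality and the Borel--Cantelli lemma. Almost surely, for every $N$ and every $\delta'>0$, we have along the sequence
\[
\mathsf d_{2/5,N}(\bX^\sigma,\bB)\to0,\qquad\mathsf d_{0,N}(\bX^\sigma,\bB)=O(\sigma^{-2+\delta'}).
\]
Choose $N$ and $\delta'$ with $(2-\delta')(1-3/N)>2-\delta$. The upper bounds follow from \eqref{EqTransfer}.

For the lower bound, recall that the frames preserve the $L^2$ norm and that $|\dot X^\sigma|=\sigma^2$. Together with \eqref{EqEuler} for $m=1$, this gives, uniformly in $t\leq T-\Delta$,
\[
|\varphi^\sigma_{t+\Delta}-\varphi^\sigma_t|_{L^2}\leq c_1\sigma^2\Delta,\qquad|\varphi_{t+\Delta}-\varphi_t|_{L^2}\geq|B_{t+\Delta}-B_t|_{L^2}-O(\Delta^{4/5}).
\]
Apply L\'evy's theorem on the modulus of continuity \cite[Theorem 1.1.1]{CR} to the non-degenerate real Brownian motion $(B_t,e_1)_{L^2}$. Almost surely, for all small $\Delta$, some $t\leq T-\Delta$ satisfies
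\[
|B_{t+\Delta}-B_t|_{L^2}\geq c_2\sqrt{\Delta\log(1/\Delta)} .
\]
The constants $c_1,c_2>0$ are deterministic. With $\Delta=\lambda\sigma^{-4}\log\sigma$, we obtain
\[
2\sup_{t\leq T}|\varphi^\sigma_t-\varphi_t|_{L^2}\geq\big(2c_2\sqrt\lambda-c_1\lambda-o(1)\big)\,\sigma^{-2}\log\sigma .
\]
Fix $\lambda$ small, and recall that the $H^s$ norm dominates the $L^2$ norm. This argument did not use the joint law of $X^\sigma$ and $B$.
\end{proof}

\subsection{Global convergence in $\sM$}

\begin{theorem}\label{ThmGlobal}
If $\sN=\sM$, then almost surely neither $\varphi^\sigma$ nor $\varphi$ explodes. Hence \eqref{EqMain} holds with $T=1$, and $\varphi^\sigma$ converges in law to $\varphi$ in $C([0,1],\sM)$.
\end{theorem}

\begin{proof}
Let $\pi(m)$ be the orthogonal projection of $\R^k$ on $T_mM$, extended smoothly to all $m\in\R^k$. Here $\Pi(\varphi)$ is multiplication by $\pi\circ\varphi$. So the frames stay in the space of multiplication operators by matrix fields $e\in H^s$ with $e=e\pi$. On that space the operator norm is equivalent to $|e|_{H^s}$, as one sees by testing on the columns of $\pi$.

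We can thus regard $z=(\varphi,e)$ as an element of a Sobolev space. Its values lie in a fixed compact set, because $e(m)$ is an isometry on $T_mM$. The maps $F^1$ and $F^2$ act by pointwise multiplication with smooth functions of $z$. For a smooth function $a$, Moser's estimate \cite[Theorem 2.87]{BCD} states that $|a\circ z|_{H^s}\lesssim1+|z|_{H^s}$, with a constant depending on $a$ and $|z|_{L^\infty}$. With Lemma \ref{LemProduct}, it gives
\[
|F^1(z)|+|F^2(z)|\lesssim1+|z|
\]
along every development. Gr\"onwall's lemma then excludes explosion for Lipschitz drivers.

The Brownian development is adapted, and $\zeta$ is a stopping time. Sum \eqref{EqEuler}, with $m=2$, over a fine partition. The variables $\bB^2_{t,t'}-\frac12(t'-t)Q$ are centered, independent of the past, and $O(t'-t)$ in $L^2$. Their contribution therefore vanishes in the limit, and on $[0,\zeta)$ we have the It\^o equation
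\[
dz_t=F^1(z_t)\,dB_t+\tfrac12F^2(z_t)Q\,dt .
\]
By localization, Doob's inequality and Gr\"onwall's lemma, $\E\sup_{t<\zeta\wedge T}|z_t|^2$ is finite for every $T$. Both integrals then converge as $t\uparrow\zeta\wedge T$. By property (2) of Section \ref{SubsecBrownian}, $\zeta=\infty$.
\end{proof}

\subsection{The isotropic process in finite dimension}

\begin{corollary}
Let $M$ be closed, of dimension $d\geq3$. Take $H=T_{m_0}M$, $C=\Id$ and any initial velocity. Let $\varphi^\sigma$ and $\varphi$ be the developments in $M$ of $X^\sigma$ and of a Brownian motion with covariance $\frac4{d(d-1)}\Id$. Then Theorems \ref{ThmFlat} and \ref{ThmMain} hold, with $\zeta=\infty$ and with the Riemannian distance in \eqref{EqMain}.
\end{corollary}

\begin{proof}
Infinite rank was used for the contraction of $\phi_t$, the bounds on $q_i$, and the integrability and decay of $K$. Here \eqref{EqV} gives $q_i=4/(d(d-1))$ directly. Moreover $\log\rho_t=b_t+(d-1)t/2$, where $b=\int(v,dW)$ is a standard Brownian motion independent of $v$. Hence
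\[
\E[\rho_t^{-1}\,|\,v]=e^{-(d-2)t/2};
\]
this is the filtering of the derivative flow introduced in \cite{EY}. By \eqref{EqConformal}, $|\phi_t(v)-\phi_t(w)|$ decays exponentially in $L^1$. Being bounded, it does so in every $L^p$.

The operator $O_t$ is parallel transport along $v$, composed with $P_{v_0}$, so it is a function of $v$. The weight $k_i(u)$ depends only on $|u|$, which is independent of $v$. It is integrable, since its singularity at $0$ is logarithmic. So \eqref{EqK} makes sense, and $|K(0,t)|\lesssim e^{-(d-2)|t|/2}$.

The remaining arguments apply with $\sN=M$ and $E=\R^k$. The orthonormal frames form a compact set, so $\zeta=\infty$.
\end{proof}

\medskip

Several questions are left open. We do not know whether $\zeta=\infty$ in $\sM_0$, even when $M$ is a surface, because parallel transport there is non-local and we have no pointwise bound on the frames. We have not proved a rate for anisotropic noise of finite rank, whose convergence in law is the subject of \cite{Per}. It is also natural to ask whether $\sigma^{-2}\log\sigma$ is the exact order in \eqref{EqMain}. Finally, our copies of $X^\sigma$ are built separately for each $\sigma$, and it would be interesting to reach the same exponent by rescaling a single trajectory, as in \cite{FK}.

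\appendix

\section{Regularity of the Hodge projector}\label{AppHodge}

The smoothness of $\Pi$ on $\sM_0$ is due to Ebin and Marsden \cite{EM}. To obtain Proposition \ref{PropHodge}, we express $\Pi$ through multiplications, fixed bounded operators and one inversion.

\begin{lemma}\label{LemProduct}
For $r>d/2$, the pointwise product extends to a bounded operator from $H^r(M)\otimes H^r(M)$ to $H^r(M)$.
\end{lemma}

\begin{proof}
By a partition of unity we may work in $\R^d$. Up to a constant, the restriction of a function $F(x,y)$ to the diagonal has Fourier transform $\int\hat F(\xi-\eta,\eta)\,d\eta$. By Cauchy--Schwarz it suffices that
\[
\sup_\xi\int\frac{\langle\xi\rangle^{2r}}{\langle\xi-\eta\rangle^{2r}\langle\eta\rangle^{2r}}\,d\eta<\infty .
\]
This holds because $\langle\xi\rangle^{2r}\lesssim\langle\xi-\eta\rangle^{2r}+\langle\eta\rangle^{2r}$ and $2r>d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropHodge}]
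Let $a$ be a smooth matrix-valued function. Multiplication by $a(\cdot,\varphi)$ on $H^s$ depends smoothly on $\varphi$. Its $j$-th derivative is a $(j+1)$-fold pointwise product, followed by multiplication by $\partial^ja(\cdot,\varphi)$. So it is Hilbert-smooth by Lemma \ref{LemProduct}. Taking $a=\pi$ settles the case of $\sM$. When $s>d/2+1$, the same argument applies to multiplication by $a(\cdot,\varphi,d\varphi)$ on $H^{s-1}$.

Now let $\varphi\in\sM_0$ and $Z\in E$, and consider the vector field $w=(\pi(\varphi)Z)\circ\varphi^{-1}$. Regard differentials as $k\times k$ matrices that vanish on normal vectors. The chain rule gives
\[
(\nabla w)\circ\varphi=\pi(\varphi)\;d\big(\pi(\varphi)Z\big)\;\big(d\varphi^*d\varphi+1-\pi\big)^{-1}d\varphi^*=:\mathcal D(\varphi)Z .
\]
This formula defines a Hilbert-smooth map $\mathcal D$, with values in $\mathsf L(E,H^{s-1})$, on a neighbourhood in $E$ of any $\varphi_*\in\sM_0$. Let $(w_l)$ be a basis of the harmonic vector fields, extended smoothly to $\R^k$. Define two further Hilbert-smooth maps by
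\begin{align*}
\mathcal A(\varphi)Z&:=\Big(\tr\mathcal D(\varphi)Z,\ \ \mathcal D(\varphi)Z-(\mathcal D(\varphi)Z)^*,\ \ \big((Z,w_l\circ\varphi)_{L^2}\big)_l,\ \ Z-\pi(\varphi)Z\Big),\\
\mathcal B(\varphi)Z&:=\big(\tr\mathcal D(\varphi)Z,\,0,\,0,\,0\big).
\end{align*}
The first two components lie in $H^{s-1}$ and the last in $H^s$.

For $\varphi\in\sM_0$, the components of $\mathcal A(\varphi)Z$ record the divergence, the curl and the harmonic part of $w$, and the normal part of $Z$. By Hodge theory, the first three of these control $|w|_{H^s}$. Composition with $\varphi^{\pm1}$ is bounded on $H^s$ and on $H^{s-1}$; see \cite{EM,IKT}. Therefore $\mathcal A(\varphi_*)$ is bounded below. As it acts between Hilbert spaces, it has a bounded left inverse $\mathcal L$. The operator $\mathcal L\mathcal A(\varphi)$ is then invertible for $\varphi$ near $\varphi_*$.

For $\varphi\in\sM_0$ and $y\in E$, the field $Z=\pi(\varphi)y-\Pi(\varphi)y$ is the gradient part of $(\pi(\varphi)y)\circ\varphi^{-1}$, composed with $\varphi$. So it satisfies $\mathcal A(\varphi)Z=\mathcal B(\varphi)y$. Near $\varphi_*$ we obtain
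\[
\Pi(\varphi)=\pi(\varphi)-\big(\mathcal L\mathcal A(\varphi)\big)^{-1}\mathcal L\mathcal B(\varphi),
\]
and the right side is the required Hilbert-smooth extension.
\end{proof}

\end{document}
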